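\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\par\smallskip}

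\title{The Strong Monodromy Conjecture for General Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the strong motivic monodromy conjecture for the ideal of $r\times r$ minors of a general matrix of homogeneous forms, for every $r$, every positive degree matrix and every number of variables. At the origin, the result persists after adding arbitrary terms of higher order. A wall-crossing recursion on the arc space of a Grassmannian gives an explicit list containing the poles. We then construct periods to show that every number on the list is a root of the Bernstein--Sato polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The monodromy conjecture predicts that the arithmetic of polynomial equations is governed by the topology of their singularities. In the motivic setting of Denef and Loeser \cite{DL}, one attaches to an ideal a zeta function which measures the arcs having each order of contact with it. The conjecture says that $e^{2\pi\sqrt{-1}s_0}$ is an eigenvalue of Verdier monodromy for every pole $s_0$. The strong conjecture says that $s_0$ itself is a root of the Bernstein--Sato polynomial of the ideal. It implies the first statement by \cite[Corollary 2.8]{BMS}.

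For the $r\times r$ minors of a matrix of independent variables, the zeta function is known from the work of Docampo \cite{Doc}. L\H{o}rincz, Raicu, Walther and Weyman \cite{LRWW} proved the strong conjecture for maximal minors, and Chen and Zuo \cite{CZ} proved the eigenvalue version for all $r$. There are related results for Pfaffians \cite{LRWW,CSXZ} and for symmetric and Hankel determinants \cite{LZ,Doa}. In all these cases the entries are variables. The determinantal varieties of projective geometry, however, are degeneracy loci of maps between sums of line bundles. Their entries are forms of different degrees, and the number of variables is unrelated to the size of the matrix. This paper treats that class.

Fix $N\ge1$, $1\le r\le m\le n$, and integers $a_1\le\dots\le a_m$ and $b_1\le\dots\le b_n$ with $d_{ij}:=a_i+b_j\ge1$. Let $\mathcal S$ be the space of $m\times n$ matrices $F$ whose entry $F_{ij}$ is a form of degree $d_{ij}$ on $X=\CC^N$. A matrix of polynomials $M$ has \emph{leading matrix} $F$ if each $M_{ij}-F_{ij}$ has order greater than $d_{ij}$ at $0$. We write $I_r(M)$ for its ideal of $r\times r$ minors.

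\medskip
\noindent\textbf{Theorem A.}
\textit{For $F$ in a dense Zariski open subset of $\mathcal S$, the strong motivic monodromy conjecture holds for $I_r(F)$. It also holds at the origin for $I_r(M)$, for every $M$ with leading matrix $F$.}
\medskip

The main theorem of \cite{CZ} follows from the case $N=mn$, $d_{ij}=1$. Theorem A also covers general linear sections of those varieties, cones over general complete intersections ($m=1$), and general determinantal hypersurfaces ($r=m=n$). For $r=m=n-1$ it covers cones over general arithmetically Cohen--Macaulay schemes of codimension two with positive degree matrix. The case $m=n=1$ is contained in \cite{BBV}.

The proof passes through an explicit finite set $\Sigma\subset\QQ_{<0}$, given in Definition \ref{def:adm}, which depends only on $N$, $r$ and the degrees. Call $F$ \emph{transversal} if, away from the origin, it is transverse to every orbit of triangular row and column operations.

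\medskip
\noindent\textbf{Theorem B.}
\textit{If $F$ is transversal, the poles of the motivic zeta function of $I_r(F)$ lie in $\Sigma$. So do the poles of the local motivic zeta function of $I_r(M)$ at $0$, for every $M$ with leading matrix $F$.}
\medskip

The difficulty is that minors of different degrees compete along an arc through the origin, so the rank stratification no longer controls the order of the ideal. We regard a matrix as a point of a Grassmannian with a one-dimensional torus action, as Thaddeus does in \cite{Th}, and follow the dominant Pl\"ucker coordinate from alcove to alcove. The resulting recursion is a motivic form of the folding rule for alcove walks \cite{GL,PRS}. Its solution is modelled on Casselman's expansion of $p$-adic matrix coefficients \cite{Ca}.

\medskip
\noindent\textbf{Theorem C.}
\textit{For $F$ in a dense Zariski open subset of $\mathcal S$ and every $M$ with leading matrix $F$, each element of $\Sigma$ is a root of the Bernstein--Sato polynomial of $I_r(M)$ at $0$.}
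\medskip

We detect these roots by periods, an idea going back to Malgrange \cite{Ma} and applied to the monodromy conjecture by Loeser \cite{Lo}. We do not describe the open set in Theorem C explicitly, and we do not compare orders of poles with multiplicities of roots. Removing every hypothesis on $F$ would amount to the full conjecture, since any ideal is generated by the entries of a row.

Section \ref{s2} recalls the conjecture and gives the criterion for roots. Section \ref{s3} sets up coordinates on the space of matrices and defines $\Sigma$. Theorem B is proved in Section \ref{s4}, and Theorems C and A in Section \ref{s5}.

\section{The strong monodromy conjecture for ideals}\label{s2}

\subsection{Motivic zeta functions}
We work in $K_0(\mathrm{Var}_\CC)[\LL^{-1}]$, which contains $\ZZ[\LL^{\pm1}]$. The volume of a cylinder of arcs on $\CC^N$ is $\LL^{-lN}$ times the class of its image in the $l$-jets, for $l\gg0$. The arcs through a given point thus have volume $1$. For a function $o$ whose finite level sets are cylinders, put $\int T^{o}=\sum_v\vol\{o=v\}\,T^v$, where $T=\LL^{-s}$.

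The motivic zeta function of an ideal $\fa$ is $Z_\fa=\int T^{\ord\fa}$. Restricting to arcs through $0$ gives the local version $Z_{\fa,0}$. We say that the \emph{poles} of such a series \emph{lie in} a set $\Sigma$ if it becomes a polynomial after multiplication by finitely many factors $1-\LL^{-\nu}T^\delta$ with $\delta>0$ and $-\nu/\delta\in\Sigma$.

\subsection{Bernstein--Sato polynomials and periods}
Let $f=(f_i)$ generate $\fa$, and let $\bigoplus_\beta\mathcal O_X\,\partial_y^\beta\mathbf 1_f$ be the direct image of $\mathcal O_X$ under the graph embedding $y=f(x)$. By \cite[2.4 and Theorem 2.5]{BMS}, the Bernstein--Sato polynomial $b_\fa$ is the monic polynomial $b$ of least degree such that
\begin{equation}\label{eq:b}
b\Big(-\sum_i\partial_{y_i}y_i\Big)\mathbf 1_f\in\sum_{|\alpha|>|\beta|}\mathcal D_X\,\partial_y^\beta y^\alpha\,\mathbf 1_f .
\end{equation}
Working near $0$ gives its divisor $b_{\fa,0}$. Local Bernstein--Sato polynomials are unchanged by smooth pull-back, and the one at any point sufficiently close to $0$ divides $b_{\fa,0}$.

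\begin{conjecture}[Strong monodromy conjecture]
The poles of $Z_\fa$ lie in the set of roots of $b_\fa$, and the poles of $Z_{\fa,0}$ lie in the set of roots of $b_{\fa,0}$.
\end{conjecture}

\begin{lemma}\label{lem:identity}
There are finitely many functions $g_{\alpha\beta}$, regular at $0$ and with $|\alpha|>|\beta|$, such that
\[
b_{\fa,0}(s_0)\int_\Gamma\phi(f)\,dx=\sum_{\alpha,\beta}\int_\Gamma g_{\alpha\beta}\,f^\alpha\,(\partial^\beta\phi)(f)\,dx
\]
for every compact $N$-cycle $\Gamma$ near $0$ and every holomorphic function $\phi(y)$, homogeneous of degree $s_0$, with a continuous choice of branch along $f\circ\Gamma$.
\end{lemma}

\begin{proof}
Put $\langle g\,\partial_y^\beta\mathbf 1_f,\phi\rangle=(-1)^{|\beta|}\int_\Gamma g\,(\partial^\beta\phi)(f)\,dx$. By Stokes' theorem this pairing kills the image of each $\partial_{x_j}$. The adjoint of $y_i$ is $y_i$, and that of $\partial_{y_i}$ is $-\partial_{y_i}$. Pair \eqref{eq:b} with $\phi$ and use Euler's identity.
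\end{proof}

Consider a regular top form on a smooth variety, possibly multiplied by rational powers of units. We say that it \emph{has a period} if, on a finite \'etale cover where it is single-valued, its integral over some compact cycle is nonzero. On an affine variety this means that it has no algebraic primitive on the cover \cite{Gr}. The property is preserved by external products, and it suffices to check it on an open subset.

\section{Results about determinantal varieties}\label{s3}

Let $V$ be the space of $m\times n$ matrices, and write $t^a,t^b$ for the diagonal matrices with entries $t^{a_i}$, $t^{b_j}$. Then
\[
M_t(x):=t^{-a}M(tx)\,t^{-b}
\]
is polynomial in $(t,x)$, and $M_0=F$. The cells $(i,j)$ with $d_{ij}=1$ form an upper left block of size $m_1\times n_1$, with $m_1=n_1=0$ if there are none. We call this block, its rows and its columns \emph{linear}.

Let $B$ be the group of pairs $(g,h)$ of invertible lower and upper triangular matrices, acting on $V$ by $U\mapsto gUh^{-1}$. Its orbits $O_w$ are indexed by partial permutation matrices $w$, and transversality refers to these orbits. A general $F$ is transversal by generic smoothness, because evaluation $\mathcal S\times(X\setminus0)\to V$ is smooth. The set $X_w=F^{-1}(O_w)\setminus0$ is a cone, so for transversal $F$
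\begin{equation}\label{eq:codim}
X_w\ne\emptyset\quad\Longrightarrow\quad\codim O_w<N.
\end{equation}

We identify $U\in V$ with the column span of $\widehat U=\binom{U}{1_n}$, a point of a Grassmannian. Label the rows $\widehat U_p$ by $E=R\sqcup C$, where $R=\{1,\dots,m\}$ and $C=\{1',\dots,n'\}$. The letter $S$ always denotes an $n$-element subset of $E$. Put
\[
I=S\cap R,\qquad J=\{j: j'\notin S\},\qquad \ell(S)=|I|=|J|.
\]
We call $\ell(S)$ the \emph{level} of $S$. The Pl\"ucker coordinate $\Delta_S$ equals $\pm\det U_{IJ}$, and $\Delta_C=1$.

An \emph{exchange} of $S$ is a pair $(p,q)$ with $p\in S$ and $q\notin S$. Its \emph{step} is $\ell(S-p+q)-\ell(S)\in\{0,\pm1\}$. Where $\Delta_S\ne0$, write $\widehat U_q=\sum_{p\in S}z_{pq}\widehat U_p$. The $z_{pq}$ are the standard coordinates on this chart of the Grassmannian, and
\begin{equation}\label{eq:minor}
\Delta_{S'}=\Delta_S\,P_{S'}(z),\qquad P_{S'}=\pm\det(z_{pq})_{p\in S\setminus S',\ q\in S'\setminus S}.
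\end{equation}
Let $(\mathsf v_p)_{p\in S}$ be the basis of $\CC^n$ dual to $(\widehat U_p)_{p\in S}$. Let $\mathsf u_q=e_q-\sum_{i\in I}z_{iq}e_i$, a row vector of length $m$, where $e_q=0$ for $q\in C$. Differentiation gives
\begin{equation}\label{eq:dz}
dz_{pq}=\mathsf u_q\,dU\,\mathsf v_p .
\end{equation}
For $l\in J$, the $l$-th entry of $\mathsf v_p$ is $z_{pl'}$, and this equals $(U_{IJ}^{-1})_{lp}$ when $p\in I$. For $j\notin J$, the $j$-th entry of $\mathsf v_p$ is $1$ if $p=j'$ and $0$ otherwise.

For $\mu\in\RR^E$ put $\mu_S=\sum_{p\in S}\mu_p$. An exchange is \emph{descending}, \emph{neutral} or \emph{ascending} according as $\mu_p-\mu_q$ is positive, zero or negative. Let $\iota_S(\mu)$ be the number of descending exchanges, and let $\kappa_S(\mu)$ be the sum of $\mu_p-\mu_q$ over them.

Write $S'\preceq S$ if some bijection $S\setminus S'\to S'\setminus S$ does not increase $\mu$. This is a preorder. When the coordinates of $\mu$ are distinct it is the Bruhat order, which is graded by $\iota$. A neutral exchange changes none of $\mu_S$, $\iota_S$, $\kappa_S$, nor the equivalence class of $S$.

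For $k\in\RR$ define $\mu(k)$ by $\mu(k)_i=a_i-k$ and $\mu(k)_{j'}=-b_j$. With $|b|=\sum_jb_j$, put
\[
\delta_S(k)=\mu(k)_S+|b|+rk=\sum_{i\in I}a_i+\sum_{j\in J}b_j+(r-\ell(S))k,\qquad \nu_S(k)=N+\kappa_S(\mu(k)).
\]

\begin{definition}\label{def:adm}
A pair $(S,k)$ is \emph{admissible} if, with respect to $\mu(k)$, we have $S\preceq C$ and $\iota_S<N$, and one of the following holds.
\begin{enumerate}
\item[(I)] $k=d_{ij}$ for some $(i,j)\in I^c\times J^c$, and there are $S',S''\preceq S$ with $\ell(S')<r<\ell(S'')$.
\item[(II)] $\ell(S)=r$, $d_{ij}<k$ on $I\times J$, and $d_{ij}>k$ on $I^c\times J^c$.
\end{enumerate}
It is \emph{exceptional} if moreover $\delta_S(k)=r$ and $N>m_1n_1$. The set $\Sigma$ consists of the numbers $-\nu_S(k)/\delta_S(k)$ for non-exceptional admissible pairs, together with
\begin{equation}\label{eq:generic}
-\frac{(m-\rho)(n-\rho)}{r-\rho}\qquad\text{for }0\le\rho<r\text{ with }(m-\rho)(n-\rho)<N.
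\end{equation}
\end{definition}

In type (II) the integers $\nu_S(k)$ and $\delta_S(k)$ do not depend on $k$, so $\Sigma$ is finite.

\begin{lemma}\label{lem:lowest}
For an admissible pair, $\delta_S(k)\ge r$. Equality holds exactly in the following two cases, and in both $\nu_S(k)=N$.
\begin{enumerate}
\item The type is \textup{(I)} and $k=1$. Then $r<\min(m_1,n_1)$, and $S$ has $m_1n_1$ neutral exchanges.
\item The type is \textup{(II)} and $I\times J$ lies in the linear block. Then $r=\min(m_1,n_1)$, and $S$ has $m_1n_1-r^2$ neutral exchanges.
\end{enumerate}
\end{lemma}

\begin{proof}
In type (I) we have $\delta_S(k)\ge\delta_{S'}(k)\ge\ell(S')+(r-\ell(S'))k$, which exceeds $r$ if $k>1$. For $k=1$ the set $C$ has no descending exchange. The sets $\preceq C$ are then those for which $I\times J$ lies in the linear block, and all are equivalent to $C$. This gives (1).

In type (II), $\delta_S(k)$ is the degree of an $r\times r$ minor. If it equals $r$, then $I\times J$ is linear and $I^c\times J^c$ has no linear cell, so $r=\min(m_1,n_1)$. There are no descending exchanges, and there are $r(m_1+n_1-2r)=m_1n_1-r^2$ neutral ones.
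\end{proof}

\section{Proof of Theorem B}\label{s4}

Let $F$ be transversal and $\fa=I_r(M)$. We consider only those $w$ with $X_w\ne\emptyset$.

\step{Step 1: Reduction to orbits}

For $e\ge0$ put
\[
\Psi_w(e)=\int_{U(0)=w}T^{\ord I_r(t^{ea}Ut^{eb})},\qquad \cG_w(u)=\sum_{e\ge1}\Psi_w(e)\,u^e,
\]
where $U$ runs over arcs on $V$. Note that $T^{re}$ divides $\Psi_w(e)$.

\begin{proposition}\label{prop:orbits}
We have $Z_{\fa,0}=\sum_w[X_w]\,\cG_w(\LL^{-N})$. If $M=F$, then also $Z_\fa=Z_{\fa,0}+\sum_w[X_w]\Psi_w(0)$.
\end{proposition}

\begin{proof}
An arc of order $e$ is $t^ex$ with $x(0)\ne0$. Multiplication by $t^e$ multiplies volumes by $\LL^{-eN}$, and $M(t^ex)=t^{ea}M_{t^e}(x)t^{eb}$. Since $a$ and $b$ are nondecreasing, the function $U\mapsto\ord I_r(t^{ea}Ut^{eb})$ is invariant under arcs on $B$.

Gaussian elimination gives a piecewise morphism $\sigma:X_w\to B$ with $\sigma(x)\cdot F(x)=w$. Consider the $l$-jets $(g,x)$ on $B\times X$ with $x(0)\in X_w$ and $g(0)=\sigma(x(0))$. The projection to $x$ is piecewise trivial with fibre $\CC^{l\dim B}$. The map
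\[
(g,x)\longmapsto\big(x(0),\ g\cdot M_{t^e}(x)\big)\in X_w\times\{l\text{-jets at }w\}
\]
is piecewise trivial with fibre $\CC^{l(\dim B+N-mn)}$. Indeed, its equations can be solved order by order, and their linear part is surjective by transversality. Comparing the two fibrations on each level set shows that the arcs $t^ex$ with $x(0)\in X_w$ contribute $\LL^{-eN}[X_w]\Psi_w(e)$.
\end{proof}

\step{Step 2: Wall crossing}

Fix $w$. The hyperplanes $\mu_p=\mu_q$ cut $\RR^E$ into open \emph{chambers}, and the hyperplanes $\mu_p-\mu_q\in\ZZ$ cut it into open \emph{alcoves}. For an arc $U$ through $w$ put
\[
\operatorname{val}_U(\mu)=\min_S\big(\ord\Delta_S(U)+\mu_S\big).
\]
By \eqref{eq:minor}, $S$ attains the minimum if and only if $\Delta_S(U)\ne0$ and
\begin{equation}\label{eq:ineq}
\ord z_{pq}(U)\ge\mu_p-\mu_q\quad\text{for all exchanges }(p,q)\text{ of }S.
\end{equation}
On an alcove $A$ these inequalities are strict and independent of $\mu$, so there is a unique minimizer $S_A(U)$. Define
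\[
\Theta(A,S)=\int_{U(0)=w,\ S_A(U)=S}T^{\ord\Delta_S}.
\]

\begin{lemma}\label{lem:wall}
Let $A,A'$ be adjacent alcoves separated by $\mu_p-\mu_q=l$, with $\mu_p-\mu_q<l$ on $A$. If $S$ contains both or neither of $p,q$, then $\Theta(A',S)=\Theta(A,S)$. If $l\ge1$, $(p,q)$ is an exchange of $S$, and $S^*=S-p+q$, then
\[
\Theta(A',S)=\LL^{-1}\Theta(A,S),\qquad
\Theta(A',S^*)=\Theta(A,S^*)+(1-\LL^{-1})T^l\,\Theta(A,S).
\]
\end{lemma}

\begin{proof}
In the first case \eqref{eq:ineq} is the same condition on $A$ and $A'$. In the second case, $S_A=S^*$ implies $S_{A'}=S^*$. If $S_A=S$, then $\ord z_{pq}\ge l$, and $S_{A'}=S$ when this inequality is strict. When it is an equality, $S$ and $S^*$ are the only minimizers on the common facet. Then $S_{A'}=S^*$ and $\ord\Delta_{S^*}=\ord\Delta_S+l$.

Since $l\ge1$, the operations $\widehat U_q\mapsto\widehat U_q+ct^l\widehat U_p$ define an action of $(\CC,+)$ on the jets of the Grassmannian at $w$. This action preserves $\ord\Delta_S$, adds $ct^l$ to $z_{pq}$, and fixes the other coordinates. So at a high jet level the set $\{S_A=S,\ \ord\Delta_S=v\}$ is a product with $\CC$, the projection being the coefficient of $t^l$ in $z_{pq}$. Its two parts therefore carry $\LL^{-1}$ and $1-\LL^{-1}$ times its volume.
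\end{proof}

Fix a chamber $\cC$, and use it to define $\preceq$. Let $A_\cC\subset\cC$ be the alcove with $0$ in its closure. On it $S_A(U)$ is a constant $S_\cC$, obtained by choosing independent rows of $\widehat w$ greedily in increasing order of $\mu$. Moving outwards along a general ray, Lemma \ref{lem:wall} shows that for $A\subset\cC$ the value $\Theta(A,S)$ lies in $\ZZ[\LL^{-1},T]$ and vanishes unless $S\preceq S_\cC$.

For $\lambda\in\ZZ^E$ define the shift $(\tau_\lambda\Theta)(A,S)=T^{\lambda_S}\Theta(A+\lambda,S)$. Let $\chi^\cC_S$ be the character of $\ZZ^E$ which equals $T^{\lambda_S}\LL^{-\kappa_S(\lambda)}$ for $\lambda\in\overline\cC$.

\begin{lemma}\label{lem:components}
There are functions $\Theta^\cC_S(A,S')\in\QQ(\LL,T)$, defined for all alcoves, such that:
\begin{enumerate}
\item $\Theta=\sum_S\Theta^\cC_S$ on the alcoves in $\cC$;
\item $\tau_\lambda\Theta^\cC_S=\chi^\cC_S(\lambda)\Theta^\cC_S$ for all $\lambda\in\ZZ^E$;
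\item $\Theta^\cC_S$ satisfies the relations of Lemma \ref{lem:wall} for all $l\in\ZZ$, whenever $\mu_p>\mu_q$ on $\cC$;
\item $\Theta^\cC_S(A,S')=0$ unless $S'\preceq S\preceq S_\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $\QQ(\LL,T)$-space of functions on the alcoves in $\cC$ which satisfy the relations. The relations are invertible, so such a function is determined by its values at any one alcove $A$. The shifts $\tau_\lambda$ with $\lambda\in\overline\cC$ preserve this space and commute.

A general segment from $A$ to $A+\lambda$ crosses $\lambda_p-\lambda_q$ walls for each pair with $\mu_p>\mu_q$ on $\cC$. Hence $\tau_\lambda$ acts on the values at $A$ by a matrix $K_{A,\lambda}$ over $\ZZ[\LL^{\pm1},T^{\pm1}]$. This matrix is triangular for $\preceq$, with diagonal entries $\chi^\cC_S(\lambda)$.

For suitable $\lambda$ these entries are distinct, so $\Theta$ is a sum of common eigenvectors. Triangularity gives (4) and identifies the eigenvalues. Finally, extend the eigenvectors to all alcoves by (2). Property (3) follows by translating any wall into $\cC$.
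\end{proof}

\begin{lemma}\label{lem:adjacent}
The sum $G^\cC_S=\sum_{S'}\Theta^\cC_S(A,S')$ is the same for all alcoves $A$ with $0\in\overline A$. Moreover, let $\cC,\cC'$ be adjacent along $H=\{\mu_p=\mu_q\}$, and let $S^*$ be the image of $S$ under the transposition of $p$ and $q$.
\begin{enumerate}
\item If $S^*\ne S$, then $G^\cC_S+G^\cC_{S^*}=G^{\cC'}_S+G^{\cC'}_{S^*}$.
\item If $S^*=S$, then $\Theta^\cC_S=\Theta^{\cC'}_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\in\overline A$ and $A+\lambda\subset\cC$, then
\[
\int T^{\operatorname{val}_U(\lambda)}=\sum_{S'}(\tau_\lambda\Theta)(A,S')=\sum_S\chi^\cC_S(\lambda)\sum_{S'}\Theta^\cC_S(A,S').
\]
Linear independence of characters gives the first assertion. On the monoid $\ZZ^E\cap\overline\cC\cap H$ we have $\chi^\cC_S=\chi^{\cC'}_S$, and the only coincidences among these characters are $\chi_S=\chi_{S^*}$. Using the formula with $A_\cC$ and with $A_{\cC'}$ gives (1).

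Suppose $S^*=S$. For $\lambda$ in this monoid, $\Theta(A_\cC+\lambda,S)=\Theta(A_{\cC'}+\lambda,S)$ by Lemma \ref{lem:wall}. Separating characters gives $\Theta^\cC_S(A_\cC,S)=\Theta^{\cC'}_S(A_{\cC'},S)$. By Lemma \ref{lem:components}(3) and (4), the $S$-coordinate of either function changes only at walls belonging to descending exchanges of $S$, where it is multiplied by $\LL^{-1}$. These exchanges are the same for both chambers. So the $S$-coordinates agree on all alcoves.

Choose $\lambda$ in the monoid with $\lambda_{S'}\ne\lambda_S$ for all $S'\ne S$. Translation by $\lambda$ crosses no wall parallel to $H$, so for any $A$ the two sets of relations give the same matrix $K_{A,\lambda}$. The eigenvalue $\chi_S(\lambda)$ is simple, and a vector in its eigenspace is determined by its $S$-coordinate. This proves (2).
\end{proof}

\step{Step 3: Summation}

List the $mn$ cells by increasing degree, breaking ties lexicographically. Let $k_h$ be the degree of the $h$-th cell, with $k_0=0$ and $k_{mn+1}=\infty$. The first $h$ cells form a Young diagram. So there is a chamber $\cC_h$ on which $\mu_1<\dots<\mu_m$, $\mu_{1'}>\dots>\mu_{n'}$, and $\mu_i<\mu_{j'}$ exactly for those cells. The chambers $\cC_{h-1}$ and $\cC_h$ are adjacent along $\mu_i=\mu_{j'}$, where $(i,j)$ is the $h$-th cell. Also $\mu(k)\in\overline{\cC_h}$ for $k_h\le k\le k_{h+1}$. We abbreviate the superscript $\cC_h$ to $h$.

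\begin{lemma}\label{lem:support}
If $\Theta^h_S\ne0$ and $k_h\le k\le k_{h+1}$, then $S\preceq C$ and $\iota_S<N$ with respect to $\mu(k)$.
\end{lemma}

\begin{proof}
First use the order of $\cC_h$. Up to right multiplication, $B$ rescales the rows of $\widehat U$ and adds earlier rows to later ones. Thus the greedy choice gives the same set $S_0=S_{\cC_h}$ on all of $O_w$, and the descending coordinates of $S_0$ vanish there. By \eqref{eq:codim} we get $\iota_{S_0}<N$. Since $\Delta_C\ne0$, formula \eqref{eq:minor} gives $S_0\preceq C$. Both properties pass to $S\preceq S_0$, and then to the closure of the chamber.
\end{proof}

Put $\xi_S(k)=T^{\delta_S(k)}\LL^{-\kappa_S(\mu(k))}$.

\begin{proposition}\label{prop:expansion}
\textup{(1)} Each $\Psi_w(e)$ belongs to $\ZZ[\LL^{\pm1}][[T]]$, and its poles lie among the numbers \eqref{eq:generic}.

\textup{(2)} There are $c_\xi,c'_\xi\in\QQ(\LL,T)$ such that $\Psi_w(e)=\sum_\xi(c_\xi+ec'_\xi)\,\xi^e$ for $e\ge1$, where $\xi$ runs over the monomials $\xi_S(k)$ of admissible pairs.
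\end{proposition}

\begin{proof}
Let $\lambda(e,k)$ have coordinates $ea_i-k$ and $-eb_j$. Put $o_\ell=\ord I_\ell(t^{ea}Ut^{eb})$. This sequence is convex by Smith normal form, and $o_0=0$. The concave function
\[
\varphi(k)=\operatorname{val}_U(\lambda(e,k))+e|b|+rk=\min_\ell\big(o_\ell+(r-\ell)k\big)
\]
has $\varphi(0)=0$ and supremum $o_r$ on $\ZZ_{\ge0}$. Let $A_*$ be the alcove
\[
\mu_1<\dots<\mu_m<\mu_{n'}<\dots<\mu_{1'}<\mu_1+1 .
\]
For an integer $k$, the closure of $A_*+\lambda(e,k)$ contains $\lambda(e,k)$ and $\lambda(e,k+1)$. So $\varphi(k+1)-\varphi(k)=r-\ell(S')$, where $S'$ is the minimizer on this alcove. Telescoping over the range where $\varphi$ increases, and integrating, gives
\begin{equation}\label{eq:telescope}
\Psi_w(e)=1+\sum_{k\ge0}T^{e|b|+rk}\sum_{\ell(S')<r}\big(T^{r-\ell(S')}-1\big)(\tau_{\lambda(e,k)}\Theta)(A_*,S').
\end{equation}
The sum converges $T$-adically because $\varphi(k)\ge k$ in that range. The alcove $A_*+\lambda(e,k)$ lies in $\cC_h$ for $ek_h\le k<ek_{h+1}$, where $e\cdot\infty=\infty$.

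(1) In $\cC_{mn}$ descending exchanges do not lower the level, and $\ell(S_{\cC_{mn}})=\rank w$. For $k\ge ek_{mn}$ consider the vector with entries $T^{rk}(\tau_{\lambda(e,k)}\Theta)(A_*,S')$, where $\rank w\le\ell(S')<r$. Increasing $k$ by one multiplies it by a fixed triangular block of $T^rK_{A_*,\lambda(0,1)}$. The diagonal entries of this block are $\LL^{-(m-\rho)(n-\rho)}T^{r-\rho}$ with $\rank w\le\rho<r$. By \eqref{eq:codim}, these $\rho$ occur in \eqref{eq:generic}. Summing the geometric series proves (1).

(2) Put
\[
\gamma_{h,S}=\sum_{\ell(S')<r}\big(T^{r-\ell(S')}-1\big)\Theta^h_S(A_*,S'),\qquad
\eta_{h,S}=T^r\chi^h_S(\lambda(0,1))=T^{r-\ell(S)}\LL^{n^--n^+}.
\]
Here $n^+$ counts the cells of $I^c\times J^c$ among the first $h$, and $n^-$ counts the cells of $I\times J$ not among them. On the $h$-th interval, the $k$-th term of \eqref{eq:telescope} is $\sum_S\gamma_{h,S}\,\xi_S(k_h)^e\,\eta_{h,S}^{k-ek_h}$. For $h=mn$ only sets of level less than $r$ contribute, so these series converge.

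Let $\beta_{h,S}=\gamma_{h,S}/(\eta_{h,S}-1)$ if $\eta_{h,S}\ne1$, and $\beta_{h,S}=0$ otherwise. In $\cC_0$ the set $C$ is minimal, only $\Theta^0_C$ is nonzero, and $\beta_{0,C}=1$. Hence the endpoint $k=0$ cancels the term $1$, and
\begin{equation}\label{eq:walls}
\Psi_w(e)=\sum_{h=1}^{mn}\sum_S(\beta_{h-1,S}-\beta_{h,S})\,\xi_S(k_h)^e
+\sum_{\substack{h<mn\\ \eta_{h,S}=1}}e\,(k_{h+1}-k_h)\,\gamma_{h,S}\,\xi_S(k_h)^e .
\end{equation}

\emph{Claim: if $\Theta^h_S\ne0$ and $\eta_{h,S}=1$, then the constant value of $\xi_S$ on $[k_h,k_{h+1}]$ comes from an admissible pair.} Here $\ell(S)=r$ and $n^+=n^-$, which is impossible for $h=0$. By Lemma \ref{lem:adjacent}(2), passing a cell outside the rectangles $I\times J$ and $I^c\times J^c$ changes neither $\Theta^h_S$ nor $\eta_{h,S}$. So we may decrease $h$ until the $h$-th cell lies in one of them. Put $k=k_h$.

Suppose that $I\times J$ has a cell of degree $\ge k$ and $I^c\times J^c$ has one of degree $\le k$. Then both levels $r\pm1$ occur below $S$. By Lemma \ref{lem:support}, $(S,k)$ is of type (I), after a neutral exchange if the $h$-th cell is in $I\times J$.

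Otherwise $n^+=n^-=0$, the largest degree in $I\times J$ is $k$, and all degrees in $I^c\times J^c$ exceed $k$. We may then pass the remaining cells of degree $k$, and $(S,k+\frac12)$ is of type (II). This proves the claim.

The claim handles the second sum in \eqref{eq:walls}. In the first sum, let $(i,j)$ be the $h$-th cell. If it lies in neither rectangle of $S$, the coefficient vanishes by Lemma \ref{lem:adjacent}(2). The other sets come in pairs $S$ and $S^*=S-j'+i$, with $(i,j)\in I^c\times J^c$ and $\xi_S(k_h)=\xi_{S^*}(k_h)$. Such a pair involves four components, two in each chamber. Assume that one of them is nonzero and that $(S,k_h)$ is not admissible. By Lemma \ref{lem:support}, the levels below $S$ for $\mu(k_h)$ are either all $\ge r$ or all $\le r$.

In the first case the four coefficients $\gamma$ vanish. In the second case the sums defining them may be extended over all $S'$. Since $0$ lies in the closures of both $A_*$ and $A_*-\lambda(0,1)$, Lemmas \ref{lem:components}(2) and \ref{lem:adjacent} give
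\[
\gamma_{h,S}=T^r\sum_{S'}(\tau_{\lambda(0,1)}\Theta^h_S)(A_*-\lambda(0,1),S')-G^h_S=(\eta_{h,S}-1)\,G^h_S,
\]
and likewise for the other three. If a nonzero component has $\eta=1$, the claim applies to the monomial. If not, then $\beta=G$ for all four, and the total coefficient vanishes by Lemma \ref{lem:adjacent}(1).
\end{proof}

\step{Step 4: Removal of the exceptional candidate}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:expansion}(2), $\cG_w(u)\prod_\xi(1-u\xi)^2$ is a polynomial in $u$. Its coefficients are finite $\ZZ[\LL^{\pm1},T]$-linear combinations of the $\Psi_w(e)$. Put $\cG_w=\cG_w(\LL^{-N})$ and $\Phi=1-\LL^{-N}T^r$. By Proposition \ref{prop:expansion}(1) and Lemma \ref{lem:lowest}, the poles of $\cG_w$ lie in $\Sigma$, apart from a factor $\Phi^2$ in the denominator if there is an exceptional pair. Proposition \ref{prop:orbits} finishes the proof unless such a pair exists and $-N/r\notin\Sigma$. Assume that this is the case.

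Let $\mathcal A\subset\QQ(\LL)(T)$ be the ring of fractions with denominator prime to $\Phi$. Let $\Lambda_\rho$ be the local zeta function of the $r\times r$ minors on the space of $m_1\times n_1$ matrices at a point of rank $\rho$. Let $\rho(w)$ be the rank of the linear block of $w$.

Modulo $t^e$, the matrix $t^{-e}t^{ea}Ut^{eb}$ reduces to its linear block. Thus $T^{-re}\Psi_w(e)$ tends $T$-adically to $\Lambda_{\rho(w)}$. All $\xi\ne T^r$ have degree greater than $r$ in $T$, so $c_{T^r}=\Lambda_{\rho(w)}$ and $c'_{T^r}=0$. Therefore $(1-uT^r)\cG_w(u)$ is an element of $\mathcal A[u]$ divided by $\prod_{\xi\ne T^r}(1-u\xi)^2$, and its value at $u=T^{-r}$ is $\Lambda_{\rho(w)}$. The values $u=T^{-r}$ and $u=\LL^{-N}$ are congruent modulo $\Phi$, and at both the denominator is a unit of $\mathcal A$. Hence
\[
\Lambda_{\rho(w)}\in\mathcal A,\qquad \cG_w\equiv\Lambda_{\rho(w)}/\Phi\pmod{\mathcal A}.
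\]

Since $N>m_1n_1$, the linear block of $F$ is a linear map with nonzero kernel. Transversality at a point of this kernel shows that it is surjective. Let $V_\rho$ be the variety of $m_1\times n_1$ matrices of rank $\rho$. Then $\mathsf n_\rho:=\sum_{\rho(w)=\rho}[X_w]$ equals $\LL^{N-m_1n_1}[V_\rho]$, less $1$ when $\rho=0$. In particular $\mathsf n_\rho\in\ZZ[\LL]$, and every rank is $\rho(w_\rho)$ for some $w_\rho$. Homogeneity gives $\Lambda_0=\LL^{-m_1n_1}T^r\sum_\rho[V_\rho]\Lambda_\rho$, and so $\sum_\rho\mathsf n_\rho\Lambda_\rho=\LL^NT^{-r}\Phi\Lambda_0$. Now write
\[
Z_{\fa,0}=\Big(\sum_\rho\mathsf n_\rho\,\cG_{w_\rho}\Big)+\sum_w[X_w]\big(\cG_w-\cG_{w_{\rho(w)}}\big).
\]
Each bracket lies in $\mathcal A$, so $\Phi^2$ divides its numerator in $\QQ(\LL)[T]$. The leading coefficient of $\Phi$ is a unit, so the division takes place in $\ZZ[\LL^{\pm1}][T]$. Hence the poles lie in $\Sigma$.
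\end{proof}

\section{Proofs of Theorem C and Theorem A}\label{s5}

Fix a non-exceptional admissible pair $(S,k)$, and write $\mu,\nu,\delta$ for $\mu(k),\nu_S(k),\delta_S(k)$. For an exchange $\alpha=(p,q)$ put $n_\alpha=\mu_p-\mu_q$.

\step{Step 1: From periods to roots}

In type (I), let $*$ be the neutral exchange $(j',i)$, which has step $1$, and put $\theta=z_*$. In type (II) put $\theta=1$. On $V^\circ=\{\Delta_S\theta\ne0\}$ define
\[
Q=\Delta_S\,\theta^{\,r-\ell(S)},\qquad \tilde z_\alpha=z_\alpha\,\theta^{-\operatorname{step}(\alpha)}.
\]
Let $\cP$ be the set of descending and neutral exchanges other than $*$. In type (II) all its elements have step $0$. Under $U\mapsto t^aUt^b$, the function $Q$ is multiplied by $t^\delta$, and $\tilde z_\alpha$ by $t^{-n_\alpha}$ for $\alpha\in\cP$. For $S'$ of level $r$, formula \eqref{eq:minor} gives
\begin{equation}\label{eq:scale}
\Delta_{S'}(t^aUt^b)=t^\delta\,Q(U)\,P_{S'}\big((t^{-n_\alpha}\tilde z_\alpha(U))_\alpha\big).
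\end{equation}

Let $Y\cong\CC^\cP$ be the subspace of the chart on which the ascending coordinates vanish and, in type (I), $z_*=1$. Let $P$ be the vector of the polynomials $P_{S'}$ with $\ell(S')=r$.

\begin{lemma}\label{lem:immersion}
The map $\zeta\mapsto[P(\zeta)]$ to projective space is an immersion on a dense open subset $Y^\circ\subset Y$.
\end{lemma}

\begin{proof}
In type (II), the components of $P$ include $1$ and, up to sign, all coordinates of $Y$.

In type (I), let $\CC^*$ act on the Grassmannian so that $\Delta_{S'}$ has weight $\ell(S')-r$. By basis exchange, the levels of the nonzero Pl\"ucker coordinates of a point form an interval. So a point is semistable exactly when some coordinate of level $r$ is nonzero. These coordinates therefore define a morphism on the projective GIT quotient. It pulls back $\mathcal O(1)$ to an ample class, so it is finite.

By condition (I) and \eqref{eq:minor}, a general point of $Y$ is stable. Distinct points of $Y$ lie on distinct orbits, since $z_*$ has weight one. So the map is generically finite on $Y$, and hence generically an immersion.
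\end{proof}

For $c\in Y^\circ$, let $c^0$ be obtained by replacing the descending coordinates by $0$, and put
\[
W_c=\{U\in V^\circ:\ \tilde z_\alpha(U)=c^0_\alpha\text{ for all }\alpha\in\cP\}.
\]
Since $S\preceq C$, the minor $P_C$ has a monomial without descending coordinates. Hence $W_c\ne\emptyset$ for general $c$.

Call $F$ \emph{good} if there are $c\in Y^\circ$, a subset $\cP'\subset\cP$ containing all descending exchanges, and a compact cycle $\gamma$ in $\{x:F(x)\in W_c,\ Q(F(x))=1\}$ with the following properties. The map $\pi=(Q,(\tilde z_\alpha)_{\alpha\in\cP'})\circ F$ is a submersion along $\gamma$, and the Gelfand--Leray form satisfies $\int_\gamma dx/d\pi\ne0$.

\begin{proposition}\label{prop:root}
If $F$ is good and $M$ has leading matrix $F$, then $-\nu/\delta$ is a root of $b_{I_r(M),0}$.
\end{proposition}

\begin{proof}
Define $\pi_t$ like $\pi$, with $M_t$ in place of $F$. By compactness, $\gamma$ extends to a smooth family of cycles $\gamma(t,y)\subset\pi_t^{-1}(1,y)$ for $(t,y)$ near $(0,(c^0_\alpha)_{\alpha\in\cP'})$. Fix a small $\epsilon>0$. For $\varrho$ much smaller, let $\Gamma_\varrho$ be the $N$-cycle swept out by the points $tx$ with
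\[
|t|=\varrho,\qquad |\zeta_\alpha-c_\alpha|=\epsilon\ \ (\alpha\in\cP'),\qquad x\in\gamma\big(t,(t^{n_\alpha}\zeta_\alpha)\big).
\]
It shrinks to the origin as $\varrho\to0$. For $\alpha\in\cP\setminus\cP'$ put $\zeta_\alpha=\tilde z_\alpha(M_t(x))$. Then $\zeta\in Y$ is close to $c$. By \eqref{eq:scale}, the vector $f$ of $r\times r$ minors of $M$ satisfies $f(tx)=t^\delta(P(\zeta)+o(1))$ uniformly on $\Gamma_\varrho$.

By Lemma \ref{lem:immersion}, on a conic neighbourhood of $P(c)$ there are holomorphic functions $\psi_0$ of degree $1$ and $\psi_\alpha$ of degree $0$ with $\psi_0(P(\zeta))=1$ and $\psi_\alpha(P(\zeta))=\zeta_\alpha$ for $\zeta$ near $c$. The function
\[
\phi=\psi_0^{-\nu/\delta}\prod_{\alpha\in\cP'}(\psi_\alpha-c_\alpha)^{-1}
\]
is homogeneous of degree $-\nu/\delta$. Along $\Gamma_\varrho$ it has the single-valued branch
\[
\phi(f)=t^{-\nu}(1+o(1))\prod_{\alpha\in\cP'}(\zeta_\alpha-c_\alpha)^{-1}.
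\]

The map $(Q,(\tilde z_\alpha)_{\alpha\in\cP'})\circ M$ sends $tx$ to $(t^\delta,(\zeta_\alpha)_{\alpha\in\cP'})$. Its Gelfand--Leray form pulls back to $t^{\nu-\delta}dx/d\pi_t$, because $\nu=N+\sum_{\cP'}n_\alpha$. So on $\Gamma_\varrho$ the volume form is $\pm\delta\,t^{\nu-1}dt\wedge\bigwedge_{\cP'}d\zeta_\alpha\wedge dx/d\pi_t$. The fibre integrals are holomorphic in $y$, and Cauchy's formula gives
\[
\lim_{\varrho\to0}\int_{\Gamma_\varrho}\phi(f)\,dx=\pm\delta\,(2\pi\sqrt{-1})^{1+|\cP'|}\int_\gamma\frac{dx}{d\pi}\ne0 .
\]
Every function $y^\alpha\partial^\beta\phi$ in Lemma \ref{lem:identity} has degree at least $1-\nu/\delta$. So the right side of that identity is $O(\varrho^\delta)$, and the result follows.
\end{proof}

\step{Step 2: Periods of square determinants}

\begin{lemma}\label{lem:quadric}
Let $\sigma\in\QQ$ satisfy $\sigma\notin\ZZ_{\ge0}$ and $\sigma+g/2\notin\ZZ_{<0}$. Then the form $\omega_{g,\sigma}=(1-u_1^2-\dots-u_g^2)^\sigma du$ has a period on the complement of the quadric.
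\end{lemma}

\begin{proof}
Put $y=1-\sum u_l^2$, and suppose that there is an algebraic primitive. After averaging over the deck group and the orthogonal group, it is a finite sum $\sum_{\tau\in\sigma+\ZZ}c_\tau y^\tau$ times the contraction of $du$ with the Euler field. Then
\[
\sum_\tau c_\tau\big((g+2\tau)y^\tau-2\tau y^{\tau-1}\big)=y^\sigma .
\]
The least exponent $\tau$ that occurs is not $0$, since $\sigma\notin\ZZ_{\ge0}$. So it equals $\sigma+1$. The greatest one then satisfies $g+2\tau=0$, which gives $\sigma+g/2\in\ZZ_{<0}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:square}
Fix an $r\times r$ submatrix of $(d_{ij})$ and an integer $N'\ge2$. If all its entries are $1$, assume $N'\le r^2$. Then there is a matrix $D$ of forms of these degrees in $N'$ variables such that $dx/d\det D$ has a period on $\{\det D=1\}$.
\end{lemma}

\begin{proof}
Put $\sigma=-N'/\deg\det D$. Over the affine chart where one variable equals $1$, the hypersurface $\{\det D=1\}$ is a finite \'etale cover of $\{\det D\ne0\}$, and our form is a constant times $(\det D)^\sigma du$.

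If some degree is at least $2$, move it to the diagonal and take $D=\operatorname{diag}(1-\sum u_l^2,1,\dots,1)$ on this chart. We obtain $\omega_{N'-1,\sigma}$ with $-N'/2\le\sigma<0$, and Lemma \ref{lem:quadric} applies.

Now let all degrees be $1$, so that $\sigma=-N'/r$. For $N'=r^2$ take the generic matrix and the cycle $SU(r)$. For $N'=r$ take the generic diagonal matrix and the compact torus.

In the other cases we choose integers $r>c_1>\dots>c_h\ge1$ with $N_0=N'-2\sum c_i\ge1$. Put linear forms $l_1,\dots,l_r$ in $N_0$ variables on the diagonal. For each $i$, fill the first $c_i$ entries of row $c_i+1$ and of column $c_i+1$ with new variables. All other entries are zero. For a block $D'$ of size $c$, the substitution $u=D'u'$, $v=lv'$ gives
\[
\det\begin{pmatrix}D'&u\\v&l\end{pmatrix}^{\tau}du\,dv=(\det D')^{\tau+1}\,l^{\tau+c}\,(1-v'u')^\tau\,du'\,dv' .
\]
So on an open set our form is the external product of the forms $\omega_{2c_i,\sigma+i-1}$ and a form $\omega=\prod_jl_j^{\sigma_j}du$ on an affine chart of $\mathbb P^{N_0-1}$. Here $\sigma_j\in\sigma+\ZZ$ and $\sum\sigma_j=-N_0$.

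\emph{Suppose $\sigma\notin\ZZ$.} Lemma \ref{lem:quadric} applies to all the quadric factors. Choose the $c_i$ so that $2\sum c_i$ is the largest even number not exceeding $\min(N'-1,r(r-1))$. If $N_0=1$, we are done.

If $N_0=2$, then $r\ge3$, and we take $l_j=u-u_j$ with distinct $u_j$. As no $\sigma_j$ is an integer, a primitive of $\omega$ would be a nonzero polynomial times $\prod l_j^{\sigma_j+1}$. It would grow at least like $u^{r-2}$, whereas $\omega\sim u^{-2}du$. So there is none.

If $N_0\ge3$, the $c_i$ are all of $r-1,\dots,1$, and every $\sigma_j$ equals $-N_0/r>-1$. For general $l_j$ the form $\omega$ is square integrable. It therefore extends holomorphically to a smooth compactification of the cover. A nonzero holomorphic form on a smooth projective variety is not exact on any dense Zariski open set \cite[3.2.13--3.2.14]{De}.

\emph{Suppose $\sigma=-j$ with $1<j<r$.} Lemma \ref{lem:quadric} applies to the quadric factors if $h\le j$ and $c_i\ge j+1-i$. If $N'=jr$ is odd, take $h=j$. Then $2\sum c_i$ takes every even value from $j(j+1)$ to $j(2r-j-1)$. This includes $jr-1$, because $j\le r-2$, so we can arrange $N_0=1$.

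If $jr$ is even, take $h=j-1$ and $c_h\ge2$. Then $2\sum c_i$ takes every even value from $j(j+1)-2$ to $(j-1)(2r-j)$, which includes $jr-2$. So we can arrange $N_0=2$, and then $\sigma_1=\sigma_2=-1$. With $l_1=1+u$, $l_2=1-u$ and the other diagonal entries equal to $1$, we get $\omega=\omega_{1,-1}$.
\end{proof}

\step{Step 3: Construction of the cycles}

\begin{proposition}\label{prop:good}
A general $F\in\mathcal S$ is good.
\end{proposition}

\begin{proof}
The restriction of $F$ to $\mathbb A=\{x_N=1\}$ is an arbitrary matrix of polynomials of degrees at most $d_{ij}$. By homogeneity, the part of $\{F(x)\in W_c,\ Q(F(x))=1\}$ with $x_N\ne0$ is a finite \'etale cover of $\{u\in\mathbb A:F(u)\in W_c\}$. The map $\pi$ is a submersion exactly where $\tilde z_{\cP'}\circ F|_{\mathbb A}$ is one, and there
\begin{equation}\label{eq:affine}
dx/d\pi=\pm\delta^{-1}Q(F(u))^{-\nu/\delta}\,du/d(\tilde z_{\cP'}\circ F).
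\end{equation}

Suppose first that $|\cP|\ge N-1$. Since $\iota_S<N$, we can choose $\cP'$ with $N-1$ elements. Then any point $u$ with $F(u)\in W_c$ at which $\tilde z_{\cP'}\circ F$ is \'etale provides $\gamma$. The existence of such $u$ and $c\in Y^\circ$ is a constructible condition on $F$, and it is open in the Euclidean topology. It can be satisfied by prescribing a $1$-jet, so it holds for general $F$.

From now on let $g=|\cP|<N-1$. Take $\cP'=\cP$ and fix $c\in Y^\circ$ with $W_c\ne\emptyset$. The submersive loci $\Omega_F\subset\pi^{-1}(1,c^0)$ form a smooth family over $\mathcal S$. Over a dense Zariski open set their de Rham cohomology groups form a vector bundle, of which $[dx/d\pi]$ is a regular section. A compact cycle with nonzero integral persists under small changes of $F$. So it suffices to find one $F$, not necessarily transversal, for which $dx/d\pi$ has a period on $\Omega_F$.

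\emph{Case 1: at some $U_0\in W_c$, some $\tilde z_\alpha$ with $\alpha\in\cP$ has a nonzero derivative with respect to an entry of degree at least $2$.} Number $\cP$ so that this function is $\tilde z_1$, and let $U'$ be the elementary matrix of that entry. The $\tilde z_\alpha$ are part of a coordinate system, so we can choose matrices $U_1,\dots,U_g$ dual to their differentials at $U_0$. Name the coordinates of $\mathbb A$ as $u_2,\dots,u_g,v_1,\dots,v_{N-g}$, and put
\[
F|_{\mathbb A}=U_0+\epsilon U_1+\sum_{\alpha\ge2}u_\alpha U_\alpha+\Big(\sum_lv_l^2\Big)U' .
\]
The equations $\tilde z_\alpha=c^0_\alpha$ for $\alpha\ge2$ define a smooth germ with coordinates $v$. On it, $\tilde z_1-c^0_1$ has a nondegenerate critical point with critical value $\epsilon+O(\epsilon^2)$. By the Morse lemma with parameters, for small $\epsilon\ne0$ the fibre is locally $\sum y_l^2=\epsilon'\ne0$, and \eqref{eq:affine} is a unit times $dy/d(\sum y_l^2)$. Its integral over the vanishing sphere is asymptotic to a nonzero multiple of $(\epsilon')^{(N-g)/2-1}$.

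In the remaining cases, the differentials $d\tilde z_\alpha$ with $\alpha\in\cP$ involve only the linear block at every point of $W_c$. Suppose that $(p,q)\in\cP$ is descending or has step $0$. Then $d\tilde z_{pq}$ is a nonzero multiple of $dz_{pq}$ along $W_c$, and \eqref{eq:dz} shows:
\begin{equation}\label{eq:linear}
\mathsf u_q\text{ is supported on the linear rows, and }\mathsf v_p\text{ on the linear columns.}
\end{equation}
Recall also that the ascending coordinates are generically nonzero on $W_c$.

\emph{Case 2: type \textup{(I)}, and Case 1 fails.} We show that this cannot happen. If $k=1$, Lemma \ref{lem:lowest} gives $g=m_1n_1-1\ge N-1$, as the pair is not exceptional. So $d_{ij}=k\ge2$. By \eqref{eq:dz} we have $\partial/\partial U_{ij}=\partial/\partial z_*$. For general $c$ the neutral coordinates $c_\alpha$ are nonzero, and we fix $c$ in this way. A neutral $\alpha\in\cP$ of nonzero step would then have $\partial\tilde z_\alpha/\partial U_{ij}\ne0$. So there is none, and \eqref{eq:linear} holds on all of $\cP$.

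Row $i$ and column $j$ are not both linear. Transposition interchanges the two possibilities, so assume that column $j$ is not linear. By \eqref{eq:linear}, no element of $\cP$ has $p=j'$. Thus
\[
\mu_q>\mu_i\quad\text{for every }q\notin S\text{ other than }i.
\]
In particular the other rows outside $I$ are not linear, and they occur in no element of $\cP$. So the levels below $S$ are at most $\ell(S)+1$. Condition (I) forces $r\le\ell(S)$, and hence some $(p,l')\in\cP$ has $p\in I$ and $l\in J$.

Then $(p,i)\in\cP$, so row $i$ is linear. The vector $\mathsf u_{l'}$ is nonzero and supported on $I$, so $I$ contains a linear row $i_1$, and $(i_1,i)\in\cP$. The entries of $\mathsf v_{i_1}$ indexed by $J$ are ascending coordinates. By \eqref{eq:linear}, all columns in $J$ are linear, so they have the same weight. Therefore $(p,l_1')\in\cP$ for every $l_1\in J$. These exchanges have nonzero step, so they are descending. Thus a whole column of $U_{IJ}^{-1}$ vanishes on $W_c$, which is absurd.

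\emph{Case 3: type \textup{(II)}, and Case 1 fails.} Write $D=U_{IJ}$, so that $Q=\pm\det D$. Let $(p,q)\in\cP$ be an exchange of rows. By \eqref{eq:linear}, row $q$ and all columns in $J$ are linear. Hence $(p_1,q)\in\cP$ for every $p_1\in I$. The corresponding $r$ equations of $W_c$ read
\[
(U_{qJ}-\mathsf c_qD)\,D^{-1}=0,
\]
where $\mathsf c_q$ is a constant vector supported on linear rows. The transposed statement holds for exchanges of columns.

Put $N'=N-g\ge2$. If $I\times J$ is linear, then $N\le m_1n_1$, and Lemma \ref{lem:lowest} gives $N'\le r^2$. So we can take for $F_{IJ}$ the matrix $D(x')$ of Lemma \ref{lem:square}. Put $F_{qJ}=\mathsf c_qD(x')+(\text{$r$ new variables})$ for each row $q$ as above, and likewise for the columns. This uses exactly the remaining $g$ variables. Then $\Omega_F=\{\pm\det D(x')=1\}$. The Jacobian factor is a power of $\det D$, so $dx/d\pi=\pm dx'/d\det D$ on $\Omega_F$. This form has a period.
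\end{proof}

\begin{proof}[Proof of Theorem C]
Propositions \ref{prop:root} and \ref{prop:good} treat the finitely many elements of $\Sigma$ which come from admissible pairs. In particular, take all degrees equal to $1$ and $N=mn$. A general $F$ is then the generic matrix in suitable coordinates. The pair $(C,1)$ is admissible if $r<m$, and any $(S,\frac32)$ with $\ell(S)=r$ is admissible if $r=m$. So $-mn/r$ is a root for the generic matrix, for all sizes.

Now let $\rho$ be as in \eqref{eq:generic}. Prescribing a $1$-jet on $\mathbb A$ shows, as above, that a general $F$ meets the locus of rank $\rho$ transversally at some point. So does $M_t$ for small $t$, and hence $M$ does so at points arbitrarily close to $0$. At such a point the Schur complement is a smooth map. It pulls back the ideal of $(r-\rho)$-minors of the generic $(m-\rho)\times(n-\rho)$ matrix to $I_r(M)$. Thus \eqref{eq:generic} is a root at these points, and therefore at $0$.
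\end{proof}

\begin{proof}[Proof of Theorem A]
A general $F$ is transversal and lies in the open set of Theorem C. Combine Theorems B and C, and recall that $b_{\fa,0}$ divides $b_\fa$.
\end{proof}

\begin{example}
Let $m=n=3$, $r=2$, $N\ge10$, $a=(0,0,1)$ and $b=(1,1,2)$, so that
\[
(d_{ij})=\begin{pmatrix}1&1&2\\1&1&2\\2&2&3\end{pmatrix}.
\]
The pairs of type (I) with $k=2$ give $(\nu,\delta)=(N+1,3)$ and $(N+4,4)$. Those with $k=3$ give $(N+4,4)$ and $(N+12,6)$. In type (II) the only possibility is $I=J=\{1,2\}$, which is exceptional. Hence
\[
\Sigma=\Big\{-4,\ -\frac92,\ -\frac{N+1}{3},\ -\frac{N+4}{4},\ -\frac{N+12}{6}\Big\}.
\]
For general $F$ all these numbers are roots of the Bernstein--Sato polynomial. The candidate $-N/2$ given by the blow-up of the origin is not a pole.
\end{example}

\end{document}
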